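\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Avg}{\mathcal{A}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Cont}{\mathfrak{C}}
\newcommand{\Hn}{H^2_{\Sigma_n}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Explicit steady states of a cell adhesion model]
{Non-Local Cell Adhesion Models:\\ Explicit Steady States and Global Bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

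\begin{document}

\begin{abstract}
Cells that adhere to one another gather into aggregates. In the non-local model of Armstrong, Painter and Sherratt these aggregates appear as non-constant steady states. For a linear adhesion force and a uniform sensing kernel on a circle, Buttensch\"on and Hillen proved that unbounded branches of $n$-spiked steady states bifurcate from the constant state.

We give a short proof of their theorem by writing the branches down. The steady state equation is the travelling wave equation of the Toda lattice, and each branch consists of cnoidal waves. All assertions of the theorem follow from counting the zeros and poles of one elliptic function. As a complement, we show that there are no other symmetric $n$-spiked steady states, and we determine the direction of each bifurcation.
\end{abstract}

\maketitle

\section{Introduction}

A cell explores its surroundings with protrusions, binds to the cells it finds there, and is pulled towards them. This mechanism holds tissues together and sorts mixed populations into clusters. Armstrong, Painter and Sherratt \cite{APS} described it by a diffusion equation with a non-local drift. In one dimension and in scaled variables, the cell density $u(x,t)$ obeys
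\begin{equation}\label{eq:model}
 u_t=u_{xx}-\alpha\Bigl(u\int_0^1\bigl[h(u(x+r,t))-h(u(x-r,t))\bigr]\,\omega(r)\dd r\Bigr)_x .
\end{equation}
Here $\alpha$ is the adhesion strength, $h$ is the force law, and $\omega$ weights the distances within the sensing radius. Diffusion spreads the cells out and adhesion collects them, and an aggregate persists when the two effects balance.

\subsection{Prior Work on Steady States}

Buttensch\"on and Hillen \cite{BH} (see also the book \cite{BHbook} and the review \cite{PHP}) studied the steady states of \eqref{eq:model} on a circle. Their main result is a global bifurcation theorem for $h(u)=u$ and $\omega\equiv\frac12$. Its proof applies a unilateral version of the Rabinowitz alternative \cite{Rab} for Fredholm operators, together with a priori bounds. The hardest step shows that the number of spikes is constant along a branch. It rests on an area function and on a case analysis of the reflected end points of the sensing interval.

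For linear $h$, equation \eqref{eq:model} is a McKean--Vlasov equation. Carrillo et al.\ \cite{CGPS} analysed local bifurcations and phase transitions in this class. Balasubramanian et al.\ \cite{BBR} discuss explicit branches for a logarithmic potential, and Carrillo et al.\ \cite{CSV} computed branches numerically for several kernels. The direction of bifurcation in related adhesion models was recently studied by Makida and Murakawa \cite{MM} and by Nagayama et al.\ \cite{NNI}.

Our proof has a different source. In 1967 Toda \cite{Toda,TodaBook} found that the lattice
\begin{equation}\label{eq:toda}
 \ddot r_j=e^{r_{j+1}}-2e^{r_j}+e^{r_{j-1}}
\end{equation}
carries periodic travelling waves given by elliptic functions, the \emph{cnoidal waves}. We observe that a positive $u$ is a steady state in the setting of \cite{BH} exactly when $r_j(t)=\log\bigl(\frac\alpha2u(j-t)\bigr)$ solves \eqref{eq:toda}. The waves are Toda's. To our knowledge, their connection with the adhesion model has not been noted before. We verify every property of the waves that we use.

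\subsection{Outline of the Main Results}

We address three questions.
\begin{enumerate}
 \item Can the global bifurcation theorem of \cite{BH} be proved by a direct construction?
 \item Does the construction give all symmetric steady states with $n$ spikes?
 \item In which direction do the branches leave the constant state?
\end{enumerate}
Informally, the answer to the first question is as follows.

\begin{theorem}\label{thm:intro}
Consider \eqref{eq:model} with $h(u)=u$ and $\omega\equiv\frac12$ on a circle, and fix the mean density. From each bifurcation value $\alpha_n$ there emanates an explicit curve of positive steady states with $n$ spikes. For every $\alpha>\alpha_n$ it contains at least two of them, one with a maximum and one with a minimum at the origin.
\end{theorem}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:global} contains the full statement, Theorem~\ref{thm:main}, and its entire proof. Section~\ref{sec:further} answers the other two questions and is not used in that proof.

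\section{Preliminaries}\label{sec:prelim}

\subsection{The Steady State Problem}

Fix the length $L>2$ of the circle and a mean density $\bar u>0$. As in the global theorem of \cite{BH} (its scope is spelled out in the summary of Chapter~5 there), we take $h(u)=u$ and $\omega\equiv\frac12$. Writing $\Avg$ for the average over the circle, we have to solve
\begin{equation}\label{eq:ss}
 u''=\alpha\,(u\,\K[u])',\qquad \Avg[u]=\bar u,\qquad\text{where}\quad
 \K[u](x)=\frac12\int_0^1\bigl[u(x+r)-u(x-r)\bigr]\dd r .
\end{equation}
The operator $\K$ annihilates constants, maps even functions to odd ones, and satisfies
\begin{equation}\label{eq:Kprime}
 2\K[u]'(x)=u(x+1)+u(x-1)-2u(x).
\end{equation}
This identity, which also appears in \cite{BH}, is the link to \eqref{eq:toda}.

Fix an integer $n\ge1$ and put
\[
 p=\frac Ln,\qquad k=\frac{2\pi}{p}.
\]
Bifurcation in the $n$-th mode requires $M_n:=\int_0^1\omega(r)\sin(kr)\dd r=k^{-1}\sin^2(k/2)$ to be positive. Equivalently,
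\begin{equation}\label{eq:nonres}
 1\notin p\Z ,
\end{equation}
which we assume throughout. The bifurcation value is
\[
 \alpha_n=\frac{n\pi}{\bar uLM_n}=\frac{k^2}{2\bar u\sin^2(k/2)} .
\]

\begin{definition}
The space $\Hn$ consists of the even, $p$-periodic functions in $H^2$. The class $\Sp_n^-$ consists of the $C^2$ functions $u$ on the circle with
\[
 u'<0\ \text{ on }(0,\tfrac p2)+p\Z,\qquad u'>0\ \text{ on }(\tfrac p2,p)+p\Z,\qquad u''\ne0\ \text{ on }\tfrac p2\Z ,
\]
and $\Sp_n^+=-\Sp_n^-$. A shift by $p/2$ interchanges these two classes of \emph{spiky functions}.
\end{definition}

\subsection{Local Bifurcation}

One clause of the main theorem refers to the local branch at $\alpha_n$, so we recall how that branch is defined.

\begin{theorem}[{Crandall and Rabinowitz \cite[Theorem 1.7]{CR}}]\label{thm:CR}
Let $X,Y$ be Banach spaces and let $F:\R\times X\to Y$ be $C^2$ with $F(\cdot,0)=0$. Suppose that the kernel of $D_vF(\alpha_*,0)$ is spanned by $e\neq0$, and that its range has codimension one and does not contain $D_{\alpha v}F(\alpha_*,0)e$. Let $\ell\in X^*$ with $\ell(e)=1$. Then there are an open neighbourhood $N$ of $(\alpha_*,0)$ and a continuous curve $(a(s),v(s))$, $|s|<\delta$, with $(a(0),v(0))=(\alpha_*,0)$ and $\ell(v(s))=s$, such that the zeros of $F$ in $N$ are the points of this curve and the points of $N$ with $v=0$.
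\end{theorem}

Take $F(\alpha,v)=-v''+\alpha((\bar u+v)\K[v])'$, acting from the mean-zero functions in $\Hn$ to the even, $p$-periodic, mean-zero functions in $L^2$. By \eqref{eq:Kprime}, $D_vF(\alpha,0)$ multiplies $\cos mkx$ by $m^2k^2-2\alpha\bar u\sin^2(mk/2)$. At $\alpha=\alpha_n$ this factor has a simple zero for $m=1$. It is positive for $m\ge2$, because then $|\sin(mk/2)|<m|\sin(k/2)|$. Hence Theorem~\ref{thm:CR} applies with $e=\cos kx$. We write
\[
 \Gamma_n(s)=(a(s),\bar u+v(s)),\qquad |s|<\delta,
\]
for the \emph{local branch}, and we translate $N$ accordingly.

\subsection{Elliptic Functions}

Let $\Lambda\subset\mathbb C$ be a lattice. We need two theorems of Liouville on meromorphic $\Lambda$-periodic functions \cite[Chapter XX]{WW}.
\begin{itemize}
 \item[\bf(E1)] Such a function is constant if it has no poles.
 \item[\bf(E2)] If it is not constant, it has equally many zeros and poles modulo $\Lambda$, counted with multiplicity.
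\end{itemize}

\section{Global Bifurcation}\label{sec:global}

\subsection{An Explicit Family of Profiles}

\begin{definition}
For $-1<q<1$ let
\begin{align}
 c(q)&=\frac{k^2}{4\sin^2(k/2)}-2k^2\sum_{m\ge1}\frac{m\,q^{2m}}{1-q^{2m}}\cos mk,\label{eq:c}\\
 V_q(x)&=c(q)+2k^2\sum_{m\ge1}\frac{m\,q^{m}}{1-q^{2m}}\cos mkx .\label{eq:V}
\end{align}
\end{definition}

The series converge geometrically, so $V_q$ is smooth and $q\mapsto V_q$ is continuous into $\Hn$. Note that $\Avg[V_q]=c(q)$, that $V_0$ is a positive constant, and that $V_{-q}(x)=V_q(x+p/2)$.

For $0<q<1$ write $q=e^{ik\tau}$ with $\tau\in i(0,\infty)$, and set
\begin{equation}\label{eq:P}
 \Lambda=p\Z+2\tau\Z,\qquad P(z)=\sum_{j\in\Z}\frac{k^2}{4\sin^2\bigl(\frac k2(z+2j\tau)\bigr)} .
\end{equation}
The function $P$ is even, meromorphic and $\Lambda$-periodic. Its only pole modulo $\Lambda$ is at $0$, with principal part $z^{-2}$. So it differs from the Weierstrass function $\wp$ of $\Lambda$ by a constant. By \eqref{eq:nonres} we have $1\notin\Lambda$.

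\begin{lemma}\label{lem:rep}
For $0<q<1$ we have $c(q)=P(1)$ and $V_q(x)=P(1)-P(x+\tau)$.
\end{lemma}

\begin{proof}
For $\operatorname{Im}w>0$,
\[
 \frac{1}{4\sin^2(kw/2)}=-\frac{e^{ikw}}{(1-e^{ikw})^2}=-\sum_{m\ge1}m\,e^{imkw}.
\]
Since $\sin^2$ is even, the terms of $P(x+\tau)$ correspond to $w=\pm x+(2j+1)\tau$ with $j\ge0$. The terms of $P(1)$ with $j\ne0$ correspond to $w=\pm1+2j\tau$ with $j\ge1$. Summing the geometric series in $j$ gives \eqref{eq:c} and \eqref{eq:V}.
\end{proof}

\begin{lemma}\label{lem:wave}
For $-1<q<1$ the following hold.
\begin{enumerate}
 \item $V_q\in\Sp_n^-$ if $q>0$, and $V_q\in\Sp_n^+$ if $q<0$.
 \item $V_q>0$.
 \item $V_q'=2V_q\,\K[V_q]$.
 \item $c(q)\to\infty$ as $|q|\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $q=0$ is trivial, and a shift by $p/2$ changes the sign of $q$. So let $q>0$.

(1) Being odd and $\Lambda$-periodic, $P'$ vanishes at the half-periods $p/2$, $\tau$ and $\tau+p/2$. It has one triple pole modulo $\Lambda$, so by (E2) these zeros are simple and there are no others. Thus the real zeros of $V_q'$ are the points of $\frac p2\Z$, and they are simple. Finally, $V_q''(0)<0$ by \eqref{eq:V}.

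(2) The function $g=P(1)-P$ has one double pole modulo $\Lambda$, hence two zeros. These are $1$ and $-1$. (If $1\equiv-1$ modulo $\Lambda$, then $1$ is a half-period, and the zero is double by the proof of (1).) Neither is congruent to a point of $\R+\tau$. So $V_q(x)=g(x+\tau)$ never vanishes. As $V_0>0$, continuity in $(q,x)\in[0,1)\times\R$ gives $V_q>0$.

(3) Compare the $\Lambda$-periodic functions
\[
 (g'/g)'(z)\qquad\text{and}\qquad g(z+1)+g(z-1)-2g(z).
\]
Both have the principal part $2z^{-2}$ at $0$ and the principal parts $-(z\mp1)^{-2}$ at $\pm1$, the latter two being added if $1\equiv-1$. They have no other poles modulo $\Lambda$, so by (E1) they differ by a constant. Putting $z=x+\tau$ and using \eqref{eq:Kprime}, we see that $V_q'/V_q-2\K[V_q]$ has constant derivative. This function is periodic and odd, so it is zero.

(4) By (2), $\displaystyle c(q)=\Avg[V_q]\ge\Avg[V_q\cos kx]=\frac{k^2q}{1-q^2}$.
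\end{proof}

\subsection{Global Bifurcation Branches}

We can now prove the theorem of Buttensch\"on and Hillen \cite[Section 5.2]{BH}, with the continuum given explicitly.

\begin{theorem}\label{thm:main}
Assume $M_n>0$. For $-1<q<1$ define
\begin{equation}\label{eq:branch}
 \alpha(q)=\frac{2c(q)}{\bar u},\qquad u_q=\frac{\bar u}{c(q)}\,V_q,\qquad \gamma(q)=(\alpha(q),u_q).
\end{equation}
Then $\Cont=\gamma\bigl((-1,1)\bigr)$ is a closed connected set of solutions of \eqref{eq:ss} in $\R\times\Hn$, with the following properties.
\begin{enumerate}
 \item The local branch $\Gamma_n(s)$, $|s|<\delta$, lies in $\Cont$.
 \item Every $(\alpha,u)\in\Cont$ has $\alpha>0$ and $u>0$.
 \item $\Cont$ is the union of the closed connected sets $\Cont^+=\gamma\bigl([0,1)\bigr)$ and $\Cont^-=\gamma\bigl((-1,0]\bigr)$. They meet only in $(\alpha_n,\bar u)$, which they leave in the directions $\pm\cos kx$. The sets $\Cont_n^\pm=\Cont^\pm\setminus\{(\alpha_n,\bar u)\}$ satisfy $\Cont_n^\pm\subset\R\times\Sp_n^\mp$.
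 \item Both $\Cont_n^+$ and $\Cont_n^-$ are unbounded. For every $\alpha\ge\alpha_n$ each of $\Cont^\pm$ contains a point $(\alpha,u)$, and for $\alpha>\alpha_n$ this point lies in $\Cont_n^\pm$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:wave}(2), $c(q)>0$ and $u_q>0$, which is (2). We have $\Avg[u_q]=\bar u$ and $2V_q=\alpha(q)u_q$. So Lemma~\ref{lem:wave}(3) reads $u_q'=\alpha(q)u_q\K[u_q]$, and $\gamma(q)$ solves \eqref{eq:ss}.

The curve $\gamma$ is continuous, and $\gamma(0)=(\alpha_n,\bar u)$. It is injective, because $\Avg[\alpha(q)u_q\cos kx]=2k^2q/(1-q^2)$ is strictly increasing. By Lemma~\ref{lem:wave}(4), $\alpha(q)\to\infty$ as $|q|\to1$. Hence the connected sets $\Cont$ and $\Cont^\pm$ are closed, and the intermediate value theorem gives (4). Part (3) follows from injectivity, Lemma~\ref{lem:wave}(1) and the expansion
\[
 u_q=\bar u+8\bar u\sin^2(k/2)\,q\cos kx+O(q^2).
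\]

For (1), the set $I=\{s:\Gamma_n(s)\in\Cont\}$ contains $0$ and is closed in $(-\delta,\delta)$. Suppose $\Gamma_n(s_0)=\gamma(q_0)$. For $q$ near $q_0$ the solution $\gamma(q)$ lies in $N$, and it is non-constant unless it equals $\Gamma_n(0)$. Therefore $\gamma(q)=\Gamma_n(s(q))$ with $s(q)=\ell(u_q-\bar u)$. The function $s(q)$ is continuous and injective near $q_0$, so its values fill a neighbourhood of $s_0$. Thus $I$ is also open, and $I=(-\delta,\delta)$.
\end{proof}

Theorem~\ref{thm:intro} follows from parts (2)--(4).

\begin{remark}\label{rem:endpoint}
(i) In \cite{BH} the local branch is constructed among all even $L$-periodic functions, assuming that $\alpha_n$ is a simple eigenvalue there. The proof of (1) applies word for word to that branch.

(ii) In \cite[Section 5.2]{BH}, part (4) is printed with $\Cont_n^\pm$ also at the end point $\alpha=\alpha_n$, while \cite[Theorem 1.1]{BH} has $\alpha>\alpha_n$. Corollary~\ref{cor:type} shows that the end point assertion is true if $\cos k>0$ and false otherwise. At $\alpha=\alpha_n$ the bifurcation point itself must therefore be admitted, as in (4).
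\end{remark}

\section{Further Properties of the Branches}\label{sec:further}

\subsection{Uniqueness of Spiky Steady States}

We show that $\Cont$ is the whole continuum that abstract bifurcation theory produces. The first lemma is a linear form of the non-local maximum principle of \cite{BH}. The underlying fact, that averaging preserves even unimodal functions, is well known and was used for lattice waves by Herrmann \cite{Herrmann}.

\begin{lemma}\label{lem:max}
Let $y\in C^2$ be even and $p$-periodic, with $y'\le0$ on $[0,p/2]$. Then $\K[y]\le0$ on $[0,p/2]$. If in addition $y'=2V\K[y]$ for a smooth $V>0$, then $y$ is constant or $y\in\Sp_n^-$.
\end{lemma}

\begin{proof}
Let $\rho=\operatorname{dist}(1,p\Z)\in(0,p/2]$. The integrand of $\K[y]$ is odd and $p$-periodic in $r$, so
\[
 2\K[y](x)=\int_0^\rho\bigl[y(x+r)-y(x-r)\bigr]\dd r .
\]
For $x,r\in[0,p/2]$ the point $x+r$ is at least as far from $p\Z$ as $x-r$ is. Hence the integrand is non-positive.

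Now let $y'=2V\K[y]$. If $y'(x)=0$ at some $x\in(0,p/2)$, then the integrand vanishes identically, and by monotonicity $y$ is constant near $x$. So the zero set of $y'$ is open and closed in $(0,p/2)$. For non-constant $y$ it is therefore empty, and
\[
 y''(0)=2V(0)\,[y(\rho)-y(0)]<0,\qquad y''(\tfrac p2)=2V(\tfrac p2)\,[y(\tfrac p2-\rho)-y(\tfrac p2)]>0 .\qedhere
\]
\end{proof}

In the next proof, the second flow of the Toda hierarchy supplies a second solution of the linear equation in Lemma~\ref{lem:max}. A Perron--Frobenius argument then forces a linear relation. This use of commuting flows is modelled on Pinkall and Sterling \cite{PS}. We also need one more classical fact \cite[Chapters XX, XXI]{WW}.
\begin{itemize}
 \item[\bf(E3)] Given real numbers $e_1>e_2>e_3$ with sum zero, there is a lattice $p_0\Z+2\tau\Z$, with $p_0>0$ and $\tau\in i(0,\infty)$, whose Weierstrass function satisfies $\wp'^2=4\prod_i(\wp-e_i)$ and $\wp(\tau)=e_3$. The function $x\mapsto\wp(x+\tau)$ has least period $p_0$.
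\end{itemize}

\begin{proposition}\label{prop:unique}
Every solution $(\alpha,u)$ of \eqref{eq:ss} with $u\in\Hn\cap(\Sp_n^+\cup\Sp_n^-)$ lies on $\Cont$. Moreover, $\Cont$ is the connected component of $(\alpha_n,\bar u)$ in the closure $\mathfrak S$ of the set of non-constant solutions in $\R\times\Hn$.
\end{proposition}

\begin{proof}
For any solution in $\Hn$ the flux $u'-\alpha u\K[u]$ is constant and odd, hence zero. So $u$ is smooth, and $u=u(0)\exp(\alpha\int_0^x\K[u])$ is positive because $\bar u>0$. After a shift by $p/2$ we may assume $u\in\Sp_n^-$. Then $\alpha>0$ by the first part of Lemma~\ref{lem:max}, and $V=\alpha u/2>0$ satisfies $V'=2V\K[V]$.

\smallskip\noindent{\bf A second solution.} Define
\[
 A(x)=\int_{x-1}^xV,\quad B(x)=\int_x^{x+1}V,\quad G=V(A+B),\quad E(x)=B(x)^2+V(x)+V(x+1).
\]
The function $G$ is even and $p$-periodic. Differentiating, and using $V'=V(B-A)$, $A(x+1)=B(x)$ and $B'(x)=V(x+1)-V(x)$, we find
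\begin{equation}\label{eq:EG}
 E'(x)=G(x+1)-G(x),\qquad G'(x)=V(x)\,[E(x)-E(x-1)].
\end{equation}
Integrating the first identity over $[x-1,x]$ turns the second into $G'=2V\K[G]$.

\smallskip\noindent{\bf A linear relation.} The classes $\Sp_n^\pm$ are open among the even $p$-periodic $C^2$ functions. Hence $\lambda V-G$ lies in $\Sp_n^-$ for large positive $\lambda$ and in $\Sp_n^+$ for large negative $\lambda$. So there is a least $\lambda$ with $(\lambda V-G)'\le0$ on $[0,p/2]$. For this $\lambda$, openness gives $\lambda V-G\notin\Sp_n^-$. By Lemma~\ref{lem:max}, $G=\lambda V+\mu$ for a constant $\mu$.

\smallskip\noindent{\bf A local equation.} Now \eqref{eq:EG} gives $E'=\lambda B'$. Since $E=B^2+B'+2V$, the function $b=B-\lambda/2$ satisfies $b'+b^2+2V=\nu$ for a constant $\nu$. From $2VB=G+V'$ we get $b=(V'+\mu)/(2V)$, and so
\[
 2VV''-V'^2+\mu^2+8V^3=4\nu V^2 .
\]
Differentiation gives $V'''=(4\nu-12V)V'$. Thus $V'^2=Q(V)$ and $V''=\frac12Q'(V)$ for a real cubic $Q$ with leading coefficient $-4$. As $V\in\Sp_n^-$, the numbers $\min V$ and $\max V$ are simple roots of $Q$, and $Q>0$ between them. So the third root lies below $\min V$.

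Let $C$ be the mean of the three roots, and apply (E3) to the numbers obtained by subtracting the roots from $C$. Then $C-V(x)$ and $\wp(x+\tau)$ solve the same second order equation with the same data at $x=0$, so they agree. Comparing least periods gives $p_0=p$. By Lemma~\ref{lem:rep}, $V-V_q$ is constant for $q=e^{ik\tau}$. Hence $V'=V_q'$ and $V'/V=2\K[V]=2\K[V_q]=V_q'/V_q$, so $V=V_q$. Taking averages gives $(\alpha,u)=\gamma(q)$.

\smallskip\noindent{\bf The component.} The set $\Cont\subset\mathfrak S$ is closed and connected, so it suffices to show that it is open in $\mathfrak S$. By \eqref{eq:ss}, solutions that converge in $\R\times H^2$ also converge in $\R\times C^2$. Solutions near $\gamma(q)$, $q\ne0$, are therefore spiky and lie on $\Cont$. Near $\gamma(0)$ we have $\mathfrak S\cap N\subset\Cont$ by Theorem~\ref{thm:main}(1).
\end{proof}

\subsection{Bifurcation Type}

\begin{corollary}\label{cor:type}
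The direction of the branch is determined by $\cos k=\cos(2\pi n/L)$.
\begin{enumerate}
 \item If $\cos k>0$, the bifurcation is subcritical, and each of $\Cont_n^\pm$ contains a point with $\alpha=\alpha_n$.
 \item If $\cos k\le0$, then $\alpha(q)$ is strictly increasing in $|q|$. In each of $\Hn\cap\Sp_n^\pm$, problem \eqref{eq:ss} has exactly one solution for $\alpha>\alpha_n$ and none for $\alpha\le\alpha_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{eq:c}, $\alpha(q)=\alpha_n-4\bar u^{-1}k^2q^2\cos k+O(q^4)$. So $\alpha(q)$ first falls below $\alpha_n$, and later tends to infinity.

(2) Adding the terms $\pm j$ of $P(1)$ in \eqref{eq:P} gives, for $q\neq0$,
\[
 c(q)=c(0)+k^2\sum_{j\ge1}\frac{1-t_j\cos k}{(t_j-\cos k)^2},\qquad t_j=\tfrac12\bigl(q^{2j}+q^{-2j}\bigr).
\]
The derivative of a summand with respect to $t_j$ is $(t_j\cos k+\cos^2k-2)/(t_j-\cos k)^3<0$, and $t_j$ decreases with $|q|$. The count of solutions follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:unique}.
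\end{proof}

\begin{example}
For $n=1$ the bifurcation is supercritical if $2<L\le4$ and subcritical if $L>4$. On a long circle, single aggregates therefore exist at adhesion strengths below $\alpha_1$. This differs from \cite[Section 5.3]{BH}, where every bifurcation for the uniform kernel is stated to be supercritical. In the notation used there, the third order term $(e_n\K[p_1])'$ is treated as orthogonal to $e_n$, which is the case only when $M_{2n}=0$. This comparison, like Remark~\ref{rem:endpoint}, refers to the arXiv version.
\end{example}

\section{Discussion and Future Directions}

For the uniform kernel and a linear force, the global bifurcation theorem reduces to the properties of a single function. The zeros of $P'$ count the spikes. The zeros of $P(1)-P$ give positivity and, by comparison of poles, the equation. Positivity in turn makes the branch unbounded. Degree theory, compactness and a priori estimates are not needed.

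Like the theorem it proves, the construction is limited to $h(u)=u$ and $\omega\equiv\frac12$, since it depends on \eqref{eq:Kprime}. Several questions remain even in this case. We have not counted the folds of the branch when $\cos k>0$. Proposition~\ref{prop:unique} rules out secondary branches within $\Hn$, but not those that break the symmetry. Finally, the profiles \eqref{eq:branch} offer a starting point for studying stability and coarsening far from the bifurcation point.

\end{document}
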